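\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bN}{\mathbf N}

\begin{document}

\title[Prime solutions in sparse sets]{Prime solutions to polynomial equations\\ in arbitrary sets of polynomial density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hardy--Littlewood asymptotic formula for a generic system of polynomials of large, possibly differing, degrees in many variables, when the variables are confined to a set which may have only $X^{\varepsilon}$ elements up to $X$. Nothing is assumed about exponential sums over the set.
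\end{abstract}

\maketitle

Overview. To run the circle method on a sparse set, such as the primes of the form $a^2+b^4$, one normally needs estimates for Weyl sums over that set. We show that these are unnecessary for generic equations of large degree, however small the exponent of the set may be. An upper bound of Brun--Titchmarsh type controls the minor arcs. If the set also has limiting densities in fixed intervals and residue classes, then the asymptotic formula follows. Genericity is an explicit rank condition on the coefficients, and every system of large Birch rank satisfies it after a general unimodular change of variables. Examples show that neither genericity nor a lower bound on the degrees can be omitted.

\section{Introduction}

For $1\le \ell\le d$ and $1\le r\le r_\ell$, let $f_{\ell,r}\in\Z[x_1,\dots,x_n]$ have degree $\ell$ and leading form $F_{\ell,r}$. Write $\mathbf f=(f_{\ell,r})$, $\mathbf F=(F_{\ell,r})$ and $\mathbf F_\ell=(F_{\ell,1},\dots,F_{\ell,r_\ell})$, and put $R=\sum r_\ell$ and $D=\sum \ell r_\ell$. We study the equations
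\begin{equation}\label{system}
f_{\ell,r}(\mathbf x)=N_{\ell,r}\qquad(1\le\ell\le d,\ 1\le r\le r_\ell)
\end{equation}
with all variables restricted to a prescribed set.

The \emph{Birch rank} $\mathcal B_\ell$ is the codimension of the subset of $\mathbb C^n$ on which the Jacobian matrix of $\mathbf F_\ell$ has rank less than $r_\ell$. When these ranks are large, integer solutions were counted by Birch \cite{B} and, for differing degrees, by Browning and Heath-Brown \cite{BHB}. Prime solutions were counted by Cook and Magyar \cite{CM} for equal degrees, and by Yamagishi in general.

\begin{thm}[{\cite[Theorem 1.2]{Y}}]\label{Ythm}
If every $\mathcal B_\ell$ is large in terms of $d,r_1,\dots,r_d$, then for some constants $\mathcal C(\mathbf f)$ and $c>0$ one has
$$
\sum_{\substack{\mathbf x\in[0,X]^n\\ \mathbf f(\mathbf x)=\mathbf 0}}\Lambda(x_1)\cdots\Lambda(x_n)
=\big(\mathcal C(\mathbf f)+O((\log X)^{-c})\big)X^{n-D}.
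$$
\end{thm}

The number of variables has since been greatly reduced by Liu and Zhao \cite{LZ}, Liu and Xie \cite{LX}, and Diao and Yamagishi \cite{DY}. These arguments rest on two properties of the primes. They are dense enough to be replaced by all integers in mean values, and their Weyl sums are small on the minor arcs. For quadratic forms, Green \cite{G} showed that genericity of the form can take the place of the second property. For polynomially sparse sets the first property fails. Biggs and Brandes \cite{BB} treat diagonal problems over general sparse sets, but they assume mean value and Weyl estimates for the set, or else take its exponent close to $1$ and leave some variables unrestricted.

In this paper we dispense with both properties. We describe a weighted set by a probability measure $\mu$ on $\{1,\dots,X\}$, where $X$ is a large integer, and put
$$
\mathcal M(\bN)=\sum_{\mathbf f(\mathbf x)=\bN}\mu(x_1)\cdots\mu(x_n).
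$$

\begin{defn}
Let $0<\kappa<1$ and $B\ge1$. We call $\mu$ \emph{$(\kappa,B)$-spread} if
\begin{equation}\label{spread}
\mu\{x\in I:\ x\equiv a \ (\mathrm{mod}\ q)\}\le B\,\frac{|I|}{X}\,\min(q,X)^{-\kappa}
\end{equation}
for all $a\in\Z$, all $q\ge1$, and all intervals $I$ of length $|I|\ge X^{1-\kappa}$.
\end{defn}

This is the kind of estimate that an upper bound sieve supplies. Such a measure can be supported on only $X^{2\kappa}$ integers, and its Weyl sums can be large on the minor arcs (see Section \ref{sec concl}).

\begin{defn}\label{def generic}
Let $r_\ell\ge1$ and $m=\lfloor L^{\ell-1}/r_\ell\rfloor$. We call $\mathbf F_\ell$ \emph{$L$-generic} if there are disjoint blocks $\mathbf y_1,\dots,\mathbf y_{\ell-1},\mathbf z$ of the variables, of sizes $L,\dots,L,m$, with the following property. Let $c_{I;r,i}$ be the coefficient of $y_{1,i_1}\cdots y_{\ell-1,i_{\ell-1}}z_i$ in $F_{\ell,r}$. Then the matrix $(c_{I;r,i})$, with rows indexed by $I=(i_1,\dots,i_{\ell-1})$ and columns by $(r,i)$, has rank $r_\ell m$.
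\end{defn}

For $n\ge(\ell-1)L+m$ this is a non-empty Zariski open condition. Degrees with $r_\ell=0$ are ignored throughout.

To identify the main term we need local information. We say that a family $\mu_X$, with $X\to\infty$, \emph{has local densities} if there are probability measures $\omega_\infty$ on $[0,1]$ and $\omega_p$ on $\Z_p$ such that
\begin{equation}\label{local}
\mu_X\{x:\ x/X\in J,\ x\equiv a\ (\mathrm{mod}\ q)\}\longrightarrow\omega_\infty(J)\prod_{p^t\|q}\omega_p(a+p^t\Z_p)
\end{equation}
for each fixed interval $J$ and each fixed $a$ and $q$. No rate of convergence is required. Our main result is as follows.

\begin{thm}\label{main}
For each $0<\kappa<1$ there is $d_0=d_0(\kappa)$ with the following property. Given $d$ and $r_1,\dots,r_d$, with $r_\ell=0$ for $\ell<d_0$, there are integers $L_\ell$ such that the following hold whenever each $\mathbf F_\ell$ is $L_\ell$-generic.

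\begin{enumerate}
\item[(i)] Let $\mu$ be $(\kappa,B)$-spread and let $X$ be large. Then $\mathcal M(\bN)\ll X^{-D}$ for all $\bN$. Moreover, $\mathcal M(\bN)\ge cX^{-D}$ for all $\bN$ in the intersection of some class modulo $W$ with some box whose $(\ell,r)$-th side has length $cX^\ell$. Here $c>0$, $W$ and the implied constant depend only on $\mathbf f,\kappa,B$.

\item[(ii)] Let $\mu_X$ be a family of $(\kappa,B)$-spread measures which has local densities. Then, uniformly in $\bN$,
$$
\mathcal M(\bN)=\Big(\sigma_\infty(\bN^*)\prod_p\sigma_p(\bN)+o(1)\Big)X^{-D},\qquad N^*_{\ell,r}=N_{\ell,r}/X^\ell .
$$
Here $\sigma_\infty$ and $\sigma_p$ are the densities of $\mathbf F_*\omega_\infty^{\otimes n}$ and $\mathbf f_*\omega_p^{\otimes n}$. They exist and are continuous, and $\sigma_p=1+O(p^{-2})$.
\end{enumerate}
\end{thm}

We show in Section \ref{sec major} that a local factor is positive if there is a non-singular local solution near whose coordinates the local measure dominates a positive multiple of Haar measure. The theorem applies under the rank hypothesis of Theorem \ref{Ythm} once the coordinates are in general position.

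\begin{cor}\label{cor rank}
Suppose that $r_\ell=0$ for $\ell<d_0(\kappa)$, and that every $\mathcal B_\ell$ is large in terms of $\kappa,d,r_1,\dots,r_d$. Then the conclusions of Theorem \ref{main} hold for $\mathbf f(\gamma\mathbf x)$, for all $\gamma\in\mathrm{SL}_n(\Z)$ outside a proper Zariski closed subset of $\mathrm{SL}_n$.
\end{cor}

We give two applications to sparse sets of primes. The first is unconditional. The second shows that the conjectured count of prime values of a polynomial is by itself enough to solve equations in those primes.

\begin{cor}\label{cor primes}
\begin{enumerate}
\item[(a)] Let $\mathbf f$ be as in Theorem \ref{main} with $\kappa=1/65$. Then there are $\gg X^D$ vectors $\bN$ for which \eqref{system} has a solution in primes $x_i\le X$ of the form $a^2+b^4$.

\item[(b)] Let $g\in\Z[t]$ be irreducible of degree $k$, with positive leading coefficient and no fixed prime divisor. Assume the Bateman--Horn asymptotic for $g$ in each fixed residue class of $t$. Let $\mathbf f$ be as in Theorem \ref{main} with $\kappa=1/(5k^3)$. Suppose that $\mathbf F$ has a non-singular zero in $(0,1)^n$, and that for each $p$ the system $\mathbf f$ has a non-singular zero with $x_i=g(t_i)\in\Z_p^\times$, where $t_i\in\Z_p$ and $g'(t_i)\neq0$. Then $\mathbf f$ has $\gg X^{n/k-D}(\log X)^{-n}$ zeros in primes $x_i\le X$ of the form $g(t)$.
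\end{enumerate}
\end{cor}

Theorem \ref{main} does not contain Theorem \ref{Ythm}, since it excludes small degrees and special coordinates. Restrictions of both kinds are necessary in this generality. We have not made $d_0$ explicit, and we need far more variables than Birch does.

The proof has two main steps. The first is a minor arc estimate for a product of $j$ independent differences, where $j$ depends only on $\kappa$. Bourgain's sum-product theorem \cite{Bo} handles denominators up to $X^A$ when $j$ is large in terms of $A$, whereas we must handle denominators up to $X^{j/2}$. We bridge this gap by counting large values on the fibres of $\theta\mapsto u\theta$. This device descends from the $p$-adic iteration of Davenport and Vaughan, and we use it in the form suggested by Chow and Dietmann \cite{CD}. The second step is a mean value theorem for multilinear forms. It turns the small saving from one product into an arbitrarily large saving for a generic form.

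Section \ref{sec pos} contains preliminary lemmas, and the two steps are carried out in Sections \ref{sec prod} and \ref{sec mean}. We set up the circle method in Section \ref{sec setup}, and treat the minor and major arcs in Sections \ref{sec minor} and \ref{sec major}. Section \ref{sec concl} completes the proofs and gives the examples. The sieve estimates for Corollary \ref{cor primes} are in Appendix \ref{app}.

We write $e(x)=e^{2\pi ix}$, $\T=\mathbb R/\Z$ and $[L]=\{1,\dots,L\}$, and $\|\cdot\|$ is the distance to the nearest integer. Implied constants may depend on all fixed parameters, but not on $X$ or $\mu$. Exponents never depend on $B$ or on the coefficients of $\mathbf f$. The letter $\tau$ denotes a positive exponent which may change from line to line.

\section{Positivity lemmas}\label{sec pos}

Let $\mu$ be $(\kappa,B)$-spread, and let $\nu$ be the law of $x-x'$, where $x,x'$ are independent with law $\mu$. Then $\nu$ is supported in $[-X,X]$, and $\widehat\nu=|\widehat\mu|^2\ge0$. It also satisfies \eqref{spread}, being an average of translates of $\mu$. Unless we say otherwise, variables $h_i$ and coordinates of vectors $\mathbf h_i$ are independent with law $\nu$.

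The first lemma is familiar over finite fields; see Lovett \cite{L}.

\begin{lem}\label{positivity}
Let $\Theta(\mathbf h_1,\dots,\mathbf h_j)$ be a real multilinear form. Let $\Psi$ be a real polynomial, of degree at most one in each $\mathbf h_i$, in which every monomial omits some $\mathbf h_i$. Then $|\E\, e(\Theta+\Psi)|\le\E\, e(\Theta)$.
\end{lem}

\begin{proof}
Write the phase as $\mathbf h_1\cdot\mathbf A+A_0$, with $\mathbf A$ and $A_0$ independent of $\mathbf h_1$. The average of $e(\mathbf h_1\cdot\mathbf A)$ over $\mathbf h_1$ is non-negative. Hence deleting $A_0$ gives an upper bound for the modulus of the expectation. Repeating this for $\mathbf h_2,\dots,\mathbf h_j$ leaves only $\Theta$.
\end{proof}

\begin{lem}\label{CS}
Let $\mathbf x_1,\dots,\mathbf x_\ell$ be vectors whose coordinates are independent with law $\mu$. Let $P$ be a real polynomial in them of degree at most $\ell$, and let $\Theta$ be the sum of its terms which involve every $\mathbf x_i$. Then $\Theta$ is multilinear, and
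$$|\E\, e(P)|^{2^\ell}\le\E\, e(\Theta(\mathbf h_1,\dots,\mathbf h_\ell)).$$
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality $\ell$ times, duplicating each $\mathbf x_i$ in turn. In the resulting alternating sum of $2^\ell$ values of $P$, every monomial which omits a block cancels. What remains is $\Theta(\mathbf x_1-\mathbf x_1',\dots,\mathbf x_\ell-\mathbf x_\ell')$.
\end{proof}

\begin{lem}\label{fourier}
Let $T\ge1$, and let $\phi$ be a real polynomial of bounded degree in $v$ variables with coefficients $O(T)$. Then $e(\phi(\mathbf u))=\int w(\bxi)e(\bxi\cdot\mathbf u)\,d\bxi$ on $[-1,1]^v$, where $\int|w|\ll T^v$.
\end{lem}

\begin{proof}
Multiply $e(\phi)$ by a fixed smooth cutoff equal to $1$ on the cube, and let $w$ be the Fourier transform. Integration by parts gives $w(\bxi)\ll(1+|\bxi|/T)^{-v-1}$.
\end{proof}

The deep input in our argument is the following theorem of Bourgain.

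\begin{thm}[{\cite[Theorem 2]{Bo}}]\label{bourgain}
For each $\gamma>0$ there are $\varepsilon_0\in(0,1)$, $\tau>0$ and $k\in\mathbb N$ with the following property. Let $q$ be arbitrary, and let $A_1,\dots,A_k\subseteq\Z/q\Z$ satisfy $|A_i|>q^\gamma$. Suppose that for every $q_1\mid q$ with $q_1>q^{\varepsilon_0}$, each class modulo $q_1$ contains fewer than $q_1^{-\gamma}|A_i|$ elements of $A_i$. Then for $(a,q)=1$,
$$
\sum_{x_1\in A_1,\dots,x_k\in A_k}e(ax_1\cdots x_k/q)\ll_\gamma q^{-\tau}|A_1|\cdots|A_k|.
$$
\end{thm}

\begin{cor}\label{bourgain2}
For each $\gamma>0$ there is $k$ such that the following holds for every $j\ge k$, with some $\tau=\tau(\gamma,j)>0$. Let $\lambda$ be a probability measure on $\Z/q\Z$ giving mass $O(q_1^{-\gamma})$ to each class modulo each divisor $q_1$ of $q$. If $h_1,\dots,h_j$ are independent with law $\lambda$ and $(a,q)=1$, then $\E\, e(ah_1\cdots h_j/q)\ll q^{-\tau}$.
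\end{cor}

\begin{proof}
Take $k$ and $\varepsilon_0$ from Theorem \ref{bourgain} with $\gamma/2$ in place of $\gamma$, and put $\eta=\gamma\varepsilon_0/4$. We may assume that $q$ is large. Write $\lambda=\int_0^1\mathbf 1_{A_t}\,dt$, where $A_t=\{x:\lambda(x)>t\}$. If $t|A_t|\ge q^{-\eta}$, then a class modulo $q_1$ contains a proportion $O(q^\eta q_1^{-\gamma})$ of $A_t$. This is less than $q_1^{-\gamma/2}$ when $q_1>q^{\varepsilon_0}$, and taking $q_1=q$ gives $|A_t|>q^{\gamma/2}$. The other values of $t$ carry mass at most $\int_0^1\min(q,q^{-\eta}/t)\,dt\ll q^{-\eta}\log q$. This proves the case $j=k$.

For $j>k$, let $g=(h_{k+1}\cdots h_j,q)$. If $g\le q^{1/2}$, apply the case $j=k$ with modulus $q/g$. Otherwise some $(h_i,q)$ exceeds $q^{1/(2j)}$, which has probability $O(q^{-\gamma/(3j)})$ by the divisor bound.
\end{proof}

\section{Sums of products}\label{sec prod}

For $\theta\in\T$ and $j\ge2$, put
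$$
\rho_j(\theta)=\E\, e(\theta h_1\cdots h_j)\in[0,1],\qquad H_j(\theta)=\min_{q\ge1}\max(q,X^j\|q\theta\|).
$$
A minimizing $q$ gives a representation
\begin{equation}\label{rep}
\theta=a/q+\beta,\quad(a,q)=1,\quad H_j(\theta)=qT,\quad T=\max(1,X^j|\beta|).
\end{equation}
Dirichlet's theorem gives $H_j\le X^{j/2}$. Also $H_j(\theta)\le|c|H_j(c\theta)$ for non-zero integers $c$, and $H_j(a/q)=q$ for reduced fractions with $q\le X$. The set $\{H_j\le Q\}$ is a union of at most $Q^2$ intervals of total length $O(Q^2X^{-j})$. Therefore, for $Q\ge 1$,
\begin{equation}\label{heights}
\int_{H_j\ge Q}H_j(\theta)^{-3}d\theta\ll\frac1{QX^j},\qquad\sum_{t\bmod X^j}H_j(t/X^j)^{-3}\ll1.
\end{equation}
The aim of this section is the following estimate.

\begin{prop}\label{products}
There is $j_0=j_0(\kappa)\ge2$ such that for each $j\ge j_0$ we have $\rho_j(\theta)\ll H_j(\theta)^{-\tau}$ on all of $\T$, with some $\tau=\tau(\kappa,j)>0$.
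\end{prop}

We begin with frequencies of moderate height.

\begin{lem}\label{moderate}
For each $A\ge1$ there is $k(A)\ge2$, depending only on $A$ and $\kappa$, such that for each $j\ge k(A)$ we have $\rho_j(\theta)\ll H_j(\theta)^{-\tau}$ whenever $H_j(\theta)\le X^A$.
\end{lem}

\begin{proof}
Let $1\le U\le X^\kappa$ and $Y=X/U$, and cover $[1,X]$ by at most $2U$ disjoint intervals of length $Y$. Choose one of them with probability equal to its $\mu$-mass, and then choose $x,x'$ independently from $\mu$ conditioned on it. Let $\nu_U$ be the law of $x-x'$, which is supported in $[-Y,Y]$. The Cauchy--Schwarz inequality gives $\widehat\nu\le\widehat\nu_U$. Replacing the law of one $h_i$ at a time, we obtain
\begin{equation}\label{localise}
\rho_j(\theta)\le\E_{\nu_U}e(\theta h_1\cdots h_j).
\end{equation}
Summing \eqref{spread} over the intervals shows that
\begin{equation}\label{nuU}
\nu_U(a+q_1\Z)\ll\min(q_1,X)^{-\kappa},\qquad\nu_U(J)\ll|J|/Y
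\end{equation}
for all $a,q_1$ and all intervals $J$ with $|J|\ge X^{1-\kappa}$.

Take $k(A)\ge2A/\kappa$, and at least as large as the $k$ in Corollary \ref{bourgain2} for $\gamma=\kappa/A$. Write $\theta$ as in \eqref{rep}, so that $qT\le X^A$.

First choose $U=X^\kappa$. Then $|\beta h_1\cdots h_j|\le TX^{-\kappa j}\le1/q$ in \eqref{localise}. For $q_1\mid q$ we have $\min(q_1,X)\ge q_1^{1/A}$. Hence \eqref{nuU} and Corollary \ref{bourgain2} give
\begin{equation}\label{qaspect}
\rho_j(\theta)\ll q^{-\tau}.
\end{equation}

Next expand $e(ah_1\cdots h_j/q)$ in the $q^j$ characters of $(\Z/q\Z)^j$. By Lemma \ref{positivity} this gives $\rho_j(\theta)\le q^j\rho_j(\beta)$. Suppose that $T>1$, and apply \eqref{localise} to $\beta$ with $U=T^{1/(j+1)}\le X^{\kappa/2}$. In terms of $y_i=h_i/Y\in[-1,1]$, the phase is $\pm Uy_1\cdots y_j$. By \eqref{nuU}, each $y_i$ lies in a given interval of length $\delta\ge1/U$ with probability $O(\delta)$. So outside an event of probability $O(U^{-1/(2j)})$, the number $V=U|y_3\cdots y_j|$ lies in $[U^{1/2},U]$. For such $V$, the double large sieve inequality \cite[Chapter 7]{IK} gives
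$$
|\E\, e(\pm Vy_1y_2)|^2\ll V\cdot\mathbb P(|y_1-y_2|\le1/V)^2\ll1/V .
$$
Thus $\rho_j(\theta)\ll q^jT^{-\tau}$, which also holds trivially for $T=1$. We use this bound when $q^j\le T^{\tau/2}$, and \eqref{qaspect} otherwise.
\end{proof}

Put $k_1=k(1)$. The point of the next lemma is that the loss $X^{k_1+1}$ does not grow with $j$.

\begin{lem}\label{defect}
For each $j\ge k_1$ there is $s\in\mathbb N$ such that $\int_\T\rho_j^s\ll X^{k_1+1-j}$.
\end{lem}

\begin{proof}
Let $E_j(\eta)=\{\theta:\rho_j(\theta)\ge X^{-\eta}\}$, and let $j\ge k_1$ and $0<\eta\le\kappa/2$. Choose an integer $t$ with $t\tau\ge3$, where $\tau$ is the exponent of Lemma \ref{moderate} for $\rho_{j+1}$ and $A=1$. The function $\rho_{j+1}^t$ has non-negative Fourier coefficients. Hence for $1\le|u|\le X$ and any $\theta$,
$$
\sum_{a\bmod u}\rho_{j+1}(\theta+a/u)^t\le\sum_{a\bmod u}\rho_{j+1}(a/u)^t\ll\sum_{q\mid u}q^{-2}\ll1 .
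$$
So each fibre of $\theta\mapsto u\theta$ contains $O(X^{t\eta})$ points of $E_{j+1}(\eta)$, and
\begin{equation}\label{fibre}
\mathrm{meas}\{\theta\in E_{j+1}(\eta):u\theta\in E_j(2\eta)\}\ll X^{t\eta}|u|^{-1}\mathrm{meas}\,E_j(2\eta).
\end{equation}

Now let $u$ have law $\nu$. Then $\rho_{j+1}(\theta)=\E\,\rho_j(u\theta)$ and $\mathbb P(|u|<X^{1-2\eta})\ll X^{-2\eta}$. For $\theta\in E_{j+1}(\eta)$, it follows that with probability $\gg X^{-\eta}$ we have both $|u|\ge X^{1-2\eta}$ and $u\theta\in E_j(2\eta)$. Integrating over $\theta$ and using \eqref{fibre}, we find that
$$
\mathrm{meas}\,E_{j+1}(\eta)\ll X^{-1+(t+3)\eta}\,\mathrm{meas}\,E_j(2\eta).
$$
Here $t$ is independent of $\eta$. Starting from the trivial bound at $j=k_1$, induction gives $\mathrm{meas}\,E_j(\eta)\ll X^{k_1-j+C_j\eta}$ for $\eta\le2^{-j}\kappa$, with $C_j$ independent of $\eta$. It remains to choose $\eta$ with $C_j\eta\le1$, and then $s\ge j/\eta$.
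\end{proof}

\begin{proof}[Proof of Proposition \ref{products}]
Put $A=2k_1+6$ and $j_0=\max(k(A),2A)$. By Lemma \ref{moderate} we may assume that $H_j(\theta)>X^A$. Dirichlet's theorem gives a reduced fraction $a/q$ with $q\le X^{j-A}$ and $|q\theta-a|\le X^{A-j}$, and then necessarily $q>X^A$.

Write $j=j_1+j_2$ with $j_1,j_2\ge A$, and choose $s$ so that Lemma \ref{defect} holds for both $j_1$ and $j_2$. Let $v_1,v_2$ be independent, with $v_i$ a sum of $s$ independent copies of $h_1\cdots h_{j_i}$. Two applications of H\"older's inequality give
$$
\rho_j(\theta)^{s^2}\le\big(\E\,\rho_{j_2}(\theta v_1)\big)^s\le\E\, e(\theta v_1v_2).
$$
We have $|v_i|\le sX^{j_i}$. Each value of $v_i$ has probability at most $\int\rho_{j_i}^s\ll X^{k_1+1-j_i}$, and this also bounds the sum of the squares of these probabilities. Vinogradov's bilinear estimate \cite[Chapter 13]{IK} therefore yields
$$
\E\, e(\theta v_1v_2)\ll X^{k_1+1}\Big(\frac1q+\frac1{X^{j_1}}+\frac1{X^{j_2}}+\frac q{X^j}\Big)^{1/2}\log X\ll X^{-1}.
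$$
Since $H_j(\theta)\le X^{j/2}$, the proposition follows.
\end{proof}

\section{A mean value theorem for multilinear forms}\label{sec mean}

Fix $j\ge j_0$. For an array $\Theta\in\T^{[L]^j}$, put
$$
b(\Theta)=\E\, e\Big(\sum_{I\in[L]^j}\Theta_I\,h_{1,i_1}\cdots h_{j,i_j}\Big)\in[0,1].
$$
By Lemmas \ref{fourier} and \ref{positivity},
\begin{equation}\label{perturb}
b(\Theta')\ll b(\Theta)\quad\text{if }\ \|\Theta'_I-\Theta_I\|\le X^{-j}\text{ for all }I.
\end{equation}
Let $\mathbb G=X^{-j}\Z/\Z$. What matters in the next result is that the moment has order $L^{j-1}$, although the array has $L^j$ entries.

\begin{prop}\label{mean}
There is $s_0=s_0(\kappa,j)\in\mathbb N$ such that for every $L$,
$$
\sum_{\Theta\in\mathbb G^{[L]^j}}b(\Theta)^{s_0jL^{j-1}}\ll_L1 .
$$
\end{prop}

\begin{proof}
By Proposition \ref{products} and \eqref{heights}, there are an even integer $s_0$ and a constant $C$ with $\sum_{t\in\mathbb G}\rho_j(t)^{s_0}\le C$. Expanding the power and using orthogonality, we deduce that
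\begin{equation}\label{majorant}
\sum_{t\in\mathbb G}\big|\E\,\psi(h_1,\dots,h_j)\,e(th_1\cdots h_j)\big|^{s_0}\le C\qquad\text{whenever }|\psi|\le1 .
\end{equation}

For $I\in\{0,\dots,L\}^j$, define $b_I$ as $b(\Theta)$, but keeping only the indices $I'\le I$ in the coordinatewise order. Thus $b_I=1$ if some coordinate of $I$ is zero. Conditioning on the variables $h_{k,i}$ with $i>i_k$ and applying Lemma \ref{positivity}, we see that $b(\Theta)\le b_I$.

Let $I\in[L]^j$ and $I^-=I-(1,\dots,1)$. In the expectation defining $b_I$, condition on $u_k=h_{k,i_k}$ for $1\le k\le j$. The phase then consists of the term $\Theta_Iu_1\cdots u_j$, the phase of $b_{I^-}$, and terms which omit at least one of the $j$ remaining vectors. By Lemma \ref{positivity}, the conditional expectation equals $e(\Theta_Iu_1\cdots u_j)\psi_I(\mathbf u)b_{I^-}$ with $|\psi_I|\le1$. We take $\psi_I=0$ if $b_{I^-}=0$. Therefore
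$$
b_I=\lambda_I\,b_{I^-},\qquad\lambda_I=\big|\E\,\psi_I(\mathbf u)\,e(\Theta_Iu_1\cdots u_j)\big| .
$$
The function $\psi_I$ depends only on the entries $\Theta_{I'}$ with $I'\le I$ and $I'\ne I$.

The set $[L]^j$ is a disjoint union of at most $jL^{j-1}$ maximal diagonals in the direction $(1,\dots,1)$. Along each diagonal the product of the $\lambda_I$ telescopes to a single $b_I$, and so is at least $b(\Theta)$. Hence
$$
b(\Theta)^{s_0jL^{j-1}}\le\prod_{I\in[L]^j}\lambda_I^{s_0}.
$$
Sum over the entries $\Theta_I\in\mathbb G$ one at a time, in decreasing lexicographic order of $I$. When we reach $\Theta_I$, the only remaining factor which depends on it is $\lambda_I^{s_0}$, and its sum is at most $C$ by \eqref{majorant}. The total is therefore at most $C^{L^j}$.
\end{proof}

\section{Initial set-up to prove Theorem \ref{main}}\label{sec setup}

We take $d_0=j_0+1\ge3$. For $\bal\in\T^R$, put
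$$
S(\bal)=\sum_{\mathbf x}\mu(x_1)\cdots\mu(x_n)\,e(\bal\cdot\mathbf f(\mathbf x)),
$$
so that
\begin{equation}\label{orth}
\mathcal M(\bN)=\int_{\T^R}S(\bal)e(-\bal\cdot\bN)\,d\bal .
\end{equation}
For a fixed integer $Q$, the major arcs $\mathfrak M(Q)$ consist of those $\bal$ with $H_\ell(\alpha_{\ell,r})\le Q$ for all $\ell,r$. The minor arcs $\mathfrak m(Q)$ form the complement. We shall prove the following two propositions.

\begin{prop}\label{minor}
There are integers $L_\ell$, depending only on $\kappa,d,r_1,\dots,r_d$, such that if each $\mathbf F_\ell$ is $L_\ell$-generic then
\begin{equation}\label{weyl}
S(\bal)\ll\prod_{\ell,r}H_\ell(\alpha_{\ell,r})^{-3}.
\end{equation}
In particular, $\int_{\T^R}|S|\ll X^{-D}$ and $\int_{\mathfrak m(Q)}|S|\ll X^{-D}/Q$.
\end{prop}

\begin{prop}\label{major}
Suppose in addition that \eqref{local} holds. Then $\sigma_\infty$ and $\sigma_p$ have the properties stated in Theorem \ref{main}, and uniformly in $\bN$,
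$$
X^D\int_{\mathfrak M(Q)}S(\bal)e(-\bal\cdot\bN)\,d\bal=\sigma_\infty(\bN^*)\prod_p\sigma_p(\bN)+O(1/Q)+o_Q(1).
$$
\end{prop}

The implied constants in both propositions are independent of $Q$.

\section{Hardy--Littlewood Circle Method: Minor Arcs}\label{sec minor}

\begin{lem}\label{ball}
Let $\ell\ge3$ and let $C_0$ be fixed. Uniformly in $\theta,\zeta\in\T$,
$$
\nu\{h:\|\theta h-\zeta\|\le C_0X^{1-\ell}\}\ll H_\ell(\theta)^{-\kappa/\ell}.
$$
\end{lem}

\begin{proof}
Let $Z$ be the set of such $h$ in $[-X,X]$. If $|Z|\le1$ then $\nu(Z)\ll X^{-\kappa}$, which suffices. Otherwise a non-zero difference of two elements of $Z$ gives $\theta=a/q+\beta$ with $(a,q)=1$, $q\le2X$ and $q|\beta|\ll X^{1-\ell}$. Put $T=\max(1,X^\ell|\beta|)$, so that $T\ll X$ and $H_\ell(\theta)\le qT$.

Every $w\in Z-Z$ satisfies
$$\|aw/q\|\le\|\theta w\|+|\beta w|\ll X^{2-\ell}/q,$$
and so $q\mid w$ when $X$ is large. Then $|\beta w|=\|\theta w\|\ll X^{1-\ell}$, whence $w\ll X/T$. Thus $Z$ lies in one class modulo $q$ and in one interval of length $O(X/T)$. By \eqref{spread},
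$$\nu(Z)\ll q^{-\kappa}\max(T^{-1},X^{-\kappa})\ll(qT)^{-\kappa}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{minor}]
Write $\mathcal H_\ell=\max_rH_\ell(\alpha_{\ell,r})$. Suppose that $\mathbf F_\ell$ is $L$-generic with $L\ge r_\ell$. Let $n_\ell=(\ell-1)L+m$ be the number of variables in the blocks of Definition \ref{def generic}. We claim that
\begin{equation}\label{onedegree}
S(\bal)\ll\mathcal H_\ell^{-c_\ell L}\prod_{i>\ell}\mathcal H_i^{r_in_\ell},
\end{equation}
where $c_\ell>0$ depends only on $\kappa,\ell,r_\ell$.

Fix all the other variables. For $i>\ell$, write $\alpha_{i,r}=a/q+\beta$ as in \eqref{rep}. As a function of the $n_\ell$ remaining variables, $e(af_{i,r}/q)$ is a combination of linear phases with total coefficient mass at most $q^{n_\ell}$. By Lemma \ref{fourier}, the same holds for $e(\beta f_{i,r})$ with mass $O(T^{n_\ell})$. So at the cost of the product in \eqref{onedegree}, we may replace all the polynomials of degree greater than $\ell$ by a linear phase.

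We now apply Lemma \ref{CS}. The $2^\ell$-th power of the modulus of the remaining average is at most $\E\, b(\Theta(\mathbf h))$, where $j=\ell-1$, the vector $\mathbf h$ has $m$ coordinates, and
$$
\Theta_I(\mathbf h)=\sum_{r,i}c_{I;r,i}\,\alpha_{\ell,r}h_i .
$$
Let $\widetilde\Theta(\mathbf h)$ be a nearest array with entries in $\mathbb G$. The matrix $(c_{I;r,i})$ has full column rank, so multiplying it on the left by a suitable integer matrix gives $\Delta$ times the identity, for some integer $\Delta\ne0$. Hence the value of $\widetilde\Theta(\mathbf h)$ determines every $\Delta\alpha_{\ell,r}h_i$ modulo $1$ to within $O(X^{1-\ell})$. Choose $r$ with $H_\ell(\alpha_{\ell,r})=\mathcal H_\ell$. By Lemma \ref{ball} and the independence of the $h_i$, each value of $\widetilde\Theta(\mathbf h)$ has probability $O(\mathcal H_\ell^{-\kappa m/\ell})$.

Put $s=s_0(\ell-1)L^{\ell-2}$. By \eqref{perturb}, H\"older's inequality and Proposition \ref{mean},
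$$
\E\, b(\Theta(\mathbf h))\ll\big(\E\, b(\widetilde\Theta(\mathbf h))^s\big)^{1/s}\ll\mathcal H_\ell^{-\kappa m/(\ell s)}.
$$
Since $m\ge L^{\ell-1}/(2r_\ell)$, this proves \eqref{onedegree}.

Finally choose $L_\ell\ge r_\ell$, in increasing order of $\ell$, so that
$$c_\ell L_\ell\ge3dR+r_\ell\sum_{i<\ell}n_i .$$
Multiply the bounds \eqref{onedegree} over the at most $d$ degrees which occur. As $|S|\le1$, we obtain $|S(\bal)|^d\ll\prod_\ell\mathcal H_\ell^{-3dR}$, which implies \eqref{weyl}. The two integral bounds follow from \eqref{heights}.
\end{proof}

\section{Hardy--Littlewood Circle Method: Major Arcs}\label{sec major}

As in \cite{BB}, we deduce the convergence of the singular series and integral from the bounds already proved for the exponential sum.

\begin{proof}[Proof of Proposition \ref{major}]
Let $\omega=\prod_p\omega_p$, a measure on $\widehat\Z=\prod_p\Z_p$. For $\bxi\in(\mathbb Q/\Z)^R$ and $\mathbf t\in\mathbb R^R$, put
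$$
\mathcal S(\bxi)=\int e(\bxi\cdot\mathbf f)\,d\omega^{\otimes n},\qquad\mathcal I(\mathbf t)=\int e(\mathbf t\cdot\mathbf F)\,d\omega_\infty^{\otimes n}.
$$
Let $q_{\ell,r}$ be the denominator of $\xi_{\ell,r}$, and let $\alpha_{\ell,r}=\xi_{\ell,r}+t_{\ell,r}X^{-\ell}$. Since $X^{-\ell}f_{\ell,r}(\mathbf x)=F_{\ell,r}(\mathbf x/X)+O(1/X)$, hypothesis \eqref{local} gives
\begin{equation}\label{limit}
S(\bal)\longrightarrow\mathcal S(\bxi)\mathcal I(\mathbf t)
\end{equation}
for fixed $\bxi$ and $\mathbf t$. For large $X$ we have $H_\ell(\alpha_{\ell,r})=q_{\ell,r}\max(1,|t_{\ell,r}|)$. Passing to the limit in \eqref{weyl} therefore yields
\begin{equation}\label{decay}
\mathcal S(\bxi)\mathcal I(\mathbf t)\ll\prod_{\ell,r}\big(q_{\ell,r}\max(1,|t_{\ell,r}|)\big)^{-3}.
\end{equation}

Taking $\bxi=\mathbf 0$, we see that $\mathcal I$ is integrable. By Fourier inversion, $\mathbf F_*\omega_\infty^{\otimes n}$ has the continuous density
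$$\sigma_\infty(\mathbf u)=\int\mathcal I(\mathbf t)e(-\mathbf t\cdot\mathbf u)\,d\mathbf t .$$
Taking $\mathbf t=\mathbf 0$, we see that the series $\sum_{\bxi}\mathcal S(\bxi)e(-\bxi\cdot\bN)$ converges absolutely. By the Chinese remainder theorem it is the product, over primes $p$, of the subseries in which all denominators are powers of $p$. Each subseries is $1+O(p^{-2})$ by \eqref{decay}. By Fourier inversion on $\Z_p^R$, it is the value at $\bN$ of the continuous density $\sigma_p$ of $\mathbf f_*\omega_p^{\otimes n}$.

For large $X$, the set $\mathfrak M(Q)$ is parametrized bijectively by the pairs $(\bxi,\mathbf t)$ with $q_{\ell,r}\max(1,|t_{\ell,r}|)\le Q$ for all $\ell,r$, and $d\bal=X^{-D}d\mathbf t$. By \eqref{limit} and dominated convergence, we may replace $S$ by $\mathcal S\mathcal I$ on this set. After multiplication by $X^D$, the error is $o_Q(1)$ uniformly in $\bN$. By \eqref{decay}, extending the sum and the integral to all $(\bxi,\mathbf t)$ costs $O(1/Q)$.
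\end{proof}

We also justify the positivity criterion stated in the introduction. Suppose that $\mathbf f(\mathbf x)=\bN$ has a non-singular solution in $\Z_p^n$, and that $\omega_p$ dominates a positive multiple of Haar measure near each of its coordinates. By the implicit function theorem, $\mathbf f_*\omega_p^{\otimes n}$ dominates a positive multiple of Haar measure near $\bN$. Since $\sigma_p$ is continuous, $\sigma_p(\bN)>0$. The same argument applies to $\sigma_\infty$ and the equation $\mathbf F(\mathbf x)=\bN^*$.

\section{Conclusions and further remarks}\label{sec concl}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) follows from \eqref{orth} and Propositions \ref{minor} and \ref{major}, on letting $X\to\infty$ and then $Q\to\infty$. The upper bound in (i) follows from Proposition \ref{minor}.

For the lower bound, note that $\mathbf f$ takes $O(X^D)$ values on the integer points of $[1,X]^n$. Hence $\mathcal M(\bN')\gg X^{-D}$ for some $\bN'$. Suppose that $\bN\equiv\bN'\pmod{Q!}$ and $|N_{\ell,r}-N'_{\ell,r}|\le Q^{-2}X^\ell$. Then $e(\bal\cdot(\bN-\bN'))=1+O(1/Q)$ on $\mathfrak M(Q)$, so Proposition \ref{minor} gives
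$$\mathcal M(\bN)-\mathcal M(\bN')\ll X^{-D}/Q .$$
It remains to take $Q$ to be a large constant.
\end{proof}

The proof of Corollary \ref{cor rank} uses a simple case of the universality of forms of high rank; compare \cite{KZ}.

\begin{proof}[Proof of Corollary \ref{cor rank}]
Fix $\ell$, and put $L=L_\ell$ and $M=r_\ell mL^{\ell-1}$. We may assume that $\mathcal B_\ell>\max(M,n_\ell)$, and we fix blocks of the required sizes. Let $\Gamma_r$ be the symmetric multilinear form attached to $F_{\ell,r}$. The $M$ coefficients $c_{I;r,i_\ell}$ of $\mathbf F_\ell(\gamma\mathbf x)$ are the numbers
$$\ell!\,\Gamma_r(\mathbf u_{1,i_1},\dots,\mathbf u_{\ell,i_\ell}),$$
where the $\mathbf u_{k,i}$ are distinct columns of $\gamma$. We claim that these $M$ polynomials in the $\mathbf u_{k,i}$ are algebraically independent.

For $\boldsymbol\lambda\in\mathbb P^{M-1}(\mathbb C)$, let $W_{\boldsymbol\lambda}$ be the cone on which the corresponding linear combination has zero gradient. Choose $J=(i_1,\dots,i_\ell)$ with $(\lambda_{r,J})_r\ne\mathbf 0$. Consider the $n$-dimensional subspace on which $\mathbf u_{k,i_k}=\mathbf x$ for $k<\ell$ and all other columns vanish. There the gradient with respect to $\mathbf u_{\ell,i_\ell}$ is a non-zero multiple of $\sum_r\lambda_{r,J}\nabla F_{\ell,r}(\mathbf x)$. So $W_{\boldsymbol\lambda}$ meets this subspace in codimension at least $\mathcal B_\ell$. Being a cone, $W_{\boldsymbol\lambda}$ itself has codimension at least $\mathcal B_\ell>M$. Hence the $W_{\boldsymbol\lambda}$ do not cover the whole space. The Jacobian of the $M$ polynomials therefore has rank $M$ at some point, which proves the claim.

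It follows that a maximal minor of $(c_{I;r,i})$ is a non-zero polynomial in $\gamma$. It is homogeneous, so it does not vanish identically on $\mathrm{SL}_n$. Removing its zero set for each $\ell$, we may apply Theorem \ref{main}.
\end{proof}

We end with the two examples.

\emph{The degrees must grow as the set becomes sparser.} Let $k\ge2$, $X=Y^k$ and $\kappa=1/k$. Let $\mu$ be uniform on the $X^{2\kappa}$ integers $u+vX/Y$ with $1\le u\le Y$ and $0\le v<Y$. This measure is $(\kappa,6)$-spread. On its support, a polynomial of degree $\ell$ takes values of the form $\sum_{i=0}^\ell c_i(X/Y)^i$ with integers $c_i\ll Y^\ell$. There are $O(X^{\kappa\ell(\ell+1)})$ such values, which contradicts Theorem \ref{main}(i) if $\kappa(\ell+1)<1$. Thus $d_0(\kappa)\ge1/\kappa-1$ for these $\kappa$.

\emph{Large Birch rank alone is not enough.} Let $f=x_1^d+\dots+x_n^d$ with $n$ large, and let $\mu_X$ be uniform on the integers $x\le X$ with $\|\sqrt2\,x^d\|<1/(10n)$. By Weyl's equidistribution theorem these measures are spread and have the same local densities as the set of all integers. But every value $N$ of $f$ on their support satisfies $\|\sqrt2\,N\|<1/10$, so the asymptotic formula fails.

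We do not know whether $d_0(\kappa)\ll1/\kappa$, or whether genericity can be weakened to a lower bound for the rank of the multilinear part of each $\mathbf F_\ell$.

\appendix
\section{Proof of Corollary \ref{cor primes}}\label{app}

We begin with (b). Let $\varphi_g(q)$ be the number of classes $a$ modulo $q$ with $(g(a),q)=1$. The hypothesis is that, for some $C_g>0$ and each such class,
$$
\#\{t\le T:\ t\equiv a\ (\mathrm{mod}\ q),\ g(t)\text{ prime}\}\sim\frac{C_g\,T}{\varphi_g(q)\log T}.
$$
Choose $\delta>0$ so that the given real zero lies in $(\delta,1)^n$. Let $\mu_X$ be uniform on the primes $g(t)\in(\delta X,X]$ with $t\in\mathbb N$, of which there are $\asymp X^{1/k}/\log X$. Then \eqref{local} holds. The measure $\omega_\infty$ is proportional to $u^{1/k-1}du$ on $[\delta,1]$, and $\omega_p$ is the image under $g$ of normalized Haar measure on $\{t:g(t)\in\Z_p^\times\}$. The positivity criterion applies at every place, so it only remains to check \eqref{spread}.

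Put $Z=\lfloor X^{1/(2k)}\rfloor$. The integers $t>0$ with $g(t)\in I\cap(\delta X,X]$ are covered by $O(|I|X^{1/k-1}/Z)$ intervals of length $Z$. It suffices to show that each of these contains
\begin{equation}\label{sieve}
\ll Z\min(q,X)^{-\kappa}/\log X
\end{equation}
values of $t$ for which $g(t)$ is a prime exceeding $\delta X$ and congruent to $a$ modulo $q$.

If $t_0<\dots<t_k$ all solve $g(t)\equiv a\pmod q$, then Lagrange interpolation shows that $q$ divides $\prod_{i<i'}(t_{i'}-t_i)$ times the leading coefficient of $g$. Hence an interval of length $V$ contains $O(1+Vq^{-1/k^2})$ solutions. For $q>Z^{1/2}$ this gives the bound $O(ZX^{-1/(4k^3)})$, which implies \eqref{sieve}.

For $q\le Z^{1/2}$, the solutions fill $O(q^{1-1/k^2})$ classes modulo $q$. Let $\varrho(p)$ be the number of roots of $g$ modulo $p$. In each class, the upper bound sieve \cite[Theorem 2.2]{HR} and the prime ideal theorem bound the count by
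$$
\ll\frac Zq\prod_{p\le Z^{1/4},\ p\nmid q}\Big(1-\frac{\varrho(p)}p\Big)\ll\frac{Z}{q\log X}\Big(\frac q{\varphi(q)}\Big)^k .
$$
This again implies \eqref{sieve}, and (b) follows from Theorem \ref{main}(ii).

For (a), choose $(t,v)\in\mathbb N^2$ uniformly among the pairs for which $t^2+v^4$ is a prime in $(X/2,X]$, and let $\mu$ be the law of this prime. By the theorem of Friedlander and Iwaniec \cite{FI}, there are $\gg X^{3/4}/\log X$ such pairs.

Tile the plane by squares of side $Z=\lfloor X^{1/8}\rfloor$. On each relevant square $t^2+v^4$ varies by $O(X^{7/8})$, and the area of $\{t^2+v^4\le y\}$ is proportional to $y^{3/4}$. So the pairs with $t^2+v^4\in I\cap(X/2,X]$ lie in $O(|I|X^{-1/4}/Z^2)$ squares. In each square we argue as above with $k=2$, counting solutions of the congruence in $t$ for each $v$.

If $q>Z^{1/2}$, the square contains $O(Z^2X^{-1/64})$ solutions. If $q\le Z^{1/2}$, the solutions fill $O(q^{7/4})$ classes of pairs modulo $q$. The proportion of pairs with $p\mid t^2+v^4$ is $(1+\chi_{-4}(p))/p+O(p^{-2})$. The sieve therefore leaves
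$$O\big(Z^2\varphi(q)^{-2}/\log X\big)$$
pairs in each class. Thus $\mu$ is $(1/65,B)$-spread for an absolute constant $B$, and (a) follows from Theorem \ref{main}(i). \qed

\end{document}
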